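\documentclass[11pt,letterpaper]{article}

\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\REV}{\mathrm{REV}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Equilibrium Uniqueness in Expressive First-Price Position Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A guarantee that holds in one equilibrium of a mechanism is of limited use if agents may end up in another. D\"utting, Fischer, and Parkes showed that the generalized first-price auction with a separate bid for each position has an efficient Bayes-Nash equilibrium when values are independent and identically distributed. We show that with enough agents it has no other equilibrium. The result holds for positions of distinct quality and for value densities bounded above and below, and the number~$n$ of agents it requires is polynomial in the number~$k$ of positions and in a condition number of the instance. Strategies may be mixed, asymmetric, and non-monotone. For arbitrary qualities and arbitrary continuous distributions, we show that every equilibrium obtains a $1-k/n$ fraction of the optimal welfare, and that every equilibrium is exactly efficient if the number of agents is Poisson. The proof of efficiency does not use first-order conditions. It bounds the welfare loss of an equilibrium by a fraction of itself.
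\end{abstract}


\section{Introduction}

A designer usually has no say in which equilibrium of a mechanism is played. Robustness therefore calls for guarantees that do not depend on equilibrium selection, in addition to guarantees that do not depend on what agents know about one another.

We study this requirement for position auctions. There are $k$ positions and $n$ agents, and agent~$i$ has value $\beta_j v_i$ for position~$j$. In the \emph{expressive generalized first-price} (GFP) auction every agent submits one bid per position. The positions are then sold from best to worst, each to the highest remaining bidder at that bidder's bid. \citet{DFP} showed that this auction has an efficient equilibrium with the revenue of the Vickrey-Clarke-Groves (VCG) mechanism both when values are common knowledge and when they are private, independent, and identically distributed. They also observed that the other standard designs lack this kind of robustness, including the simplified GFP auction in which agents submit a single number.

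Their two results are not equally strong. Under complete information, \emph{every} pure Nash equilibrium is efficient and yields at least the VCG revenue. Under incomplete information, their main theorem provides \emph{one} good equilibrium and says nothing about inefficient ones. The simplified auction is known to have a unique Bayes-Nash equilibrium~\citep{ChHa}, so the additional bids could conceivably do harm. An agent might bid aggressively on one position and cautiously on the next, and different agents might specialize in different positions. This leads to the following question:
\begin{quote}
Is every Bayes-Nash equilibrium of the expressive GFP auction efficient?
\end{quote}

\paragraph{Our contribution}

We answer the question in the affirmative for all sufficiently large markets with distinct qualities $\beta_j$ and a value density that is bounded above and below. In such markets the equilibrium of \citeauthor{DFP} is the only one (Theorem~\ref{thm:main}). The conclusion is exact, it holds from a polynomial number of agents onwards, and it places no restriction on strategies. Together with the known result for complete information, it shows that in these markets efficiency and the VCG revenue do not depend on equilibrium selection in either model of information.

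Two further results need no assumptions on qualities or densities (Proposition~\ref{pro:general}). For every $n>k$, every equilibrium obtains at least a $1-k/n$ fraction of the optimal welfare. If the number of agents is Poisson, with any mean, then every equilibrium is efficient. We do not settle the question for a small fixed number of agents.

All three results use the same kind of deviation. An agent bids on each position a quantile of that position's price, and skips positions at random so as to win each of them as often as it would in an efficient allocation. In a Poisson market this is always possible. Summed over agents, the deviations then generate the optimal welfare and cost no more than the equilibrium revenue, so the equilibrium must be efficient. With a fixed number of agents, a deviating agent faces the prices of a market with $n-1$ rather than $n$ participants, and may win too rarely. Our main technical result is that for any strategies whatsoever, this shortfall is bounded in terms of the misallocation that the strategies produce. Because profit margins in a large market are small, the welfare loss is then at most half of itself, and hence zero.

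\paragraph{Related work}

The expressive GFP auction is strategically the same as a sequence of first-price auctions in which nothing is announced between rounds. Symmetric increasing equilibria of such sequences were studied by \citet{MiWe} for identical items and by \citet{KNW} for declining values, and for position auctions by \citet{DFP}. These papers construct an equilibrium. To our knowledge, no earlier result excludes asymmetric or non-monotone equilibria when two or more positions are contested. For sequential second-price auctions, inefficient equilibria do exist~\citep{Leb24}.

Uniqueness is much better understood when a bid is a single number. See \citet{MaRi} and \citet{Leb06} for one item, and \citet{ChHa} for a class of rank-based auctions that includes the simplified GFP auction. The argument of \citeauthor{ChHa} relies on a single ranking of the agents, whereas here each position has its own.

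Summing the utilities of hypothetical deviations is the method of the smoothness framework~\citep{SyTa}, and deviations derived from the distribution of prices were used by \citet{FFGL}. The method is normally used to obtain constant-factor guarantees. Efficiency in the limit of large markets has been shown for multi-unit first-price auctions by \citet{Swin} and \citet{HSV}, and for other mechanisms by \citet{FILRS}. Those results allow for non-identical distributions, but they do not give exact efficiency at any finite size. Poisson games are due to \citet{Myer}.


\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the set of agents, with $n>k$. Qualities satisfy $\beta_1\ge\dots\ge\beta_k>\beta_{k+1}=0$, and we write $\delta_j=\beta_j-\beta_{j+1}$. Values are drawn independently from a continuous distribution~$F$ on $\reals_+$ with finite mean. We describe agent~$i$ by its \emph{quantile} $t_i$, which is uniform on $[0,1]$. Its value is $v(t_i)$, where $v=F^{-1}$.

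Agent $i$ submits a vector $b_i\in\reals_+^k$. For $j=1,\dots,k$ in turn, position $j$ goes to the unassigned agent with the largest bid $b_{ij}$, who pays that bid. To break ties we attach an independent uniform number to every bid and compare the resulting pairs lexicographically. We call such a pair a \emph{refined bid}. Its distribution has no atoms.\footnote{For complete information, \citet{DFP} let each agent point to a position and break ties in favor of that agent. This rule can be given precedence over ours. It suffices to regard the pointer as part of the refined bid.}

A strategy maps quantiles to distributions over bid vectors, and agents randomize independently. A profile of strategies is a \emph{Bayes-Nash equilibrium} if almost surely each agent's bid vector maximizes its expected value minus payment. Let $u_i(x)$ be the supremum of the expected utilities that agent $i$ can obtain with value $x$ against the strategies of the others. Write $\SW$ and $\REV$ for the expected welfare and revenue of the profile, and $\OPT$ for the expected optimal welfare. In equilibrium,
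\begin{equation}\label{eq:total}
\sum_{i\in N}\int_0^1 u_i(v(t))\,dt=\SW-\REV\ge 0 .
\end{equation}

We will often run the auction on a subset $S\subseteq N$ of the agents, with unchanged bids. Let $W_j(S)$ be the set of winners of the first $j$ positions, and $R_j(S)=S\setminus W_{j-1}(S)$ the set of agents competing for position $j$. Let $c_j(S)$ be the refined bid that wins position $j$, $P_j(S)$ the price paid, and $U_j(S)$ the $j$th highest quantile in $S$. Throughout the paper, $M$ denotes $N$ with one uniformly random agent removed. Until an additional agent wins a position, the auction proceeds as it would without that agent. Moreover, additional agents never help.

\begin{lemma}\label{lem:mono}
If $S\subseteq S'$, then $R_j(S)\subseteq R_j(S')$ for all $j\le k+1$. In particular $c_j(S)\le c_j(S')$ for all $j\le k$.
\end{lemma}
\begin{proof}
Suppose $R_j(S)\subseteq R_j(S')$. The highest bidder on position $j$ in $R_j(S')$ is either not in $R_j(S)$ or is the highest bidder there as well. Hence $R_{j+1}(S)\subseteq R_{j+1}(S')$.
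\end{proof}

An agent with quantile $t$ has the $j$th highest quantile with probability
\[
w_j(t)=\binom{n-1}{j-1}(1-t)^{j-1}t^{n-j}.
\]
Let $B_j$ and $Q_j$ be the distribution functions of $U_j(M)$ and $U_j(N)$, and let $B_0=0$. Then
\begin{equation}\label{eq:order}
B_j=\sum_{r\le j}w_r,\qquad Q_j=B_{j-1}+t\,w_j,\qquad Q_j'=n\,w_j=\frac{nt}{n-j}\,B_j' ,
\end{equation}
and $\OPT=n\sum_j\int_0^1 w_j(t)\beta_jv(t)\,dt$.

If an agent's opponents have quantiles $y_1>y_2>\dots$, its VCG price for position $j$ is $\pi_j=\sum_{r=j}^k\delta_r v(y_r)$. With $y_0=1$, define
\[
b^*_j(t)=\E[\pi_j\mid y_j<t<y_{j-1}] .
\]
The following is the result we strengthen.\footnote{We do not require bid vectors to be non-increasing, since $b^*$ need not be. For $n=3$, $\beta=(1,1)$, and uniform values, $b^*(t)=(t/3,t/2)$. A short proof of Theorem~\ref{thm:dfp} is contained in Appendix~\ref{app:general}.}

\begin{theorem}[\citet{DFP}]\label{thm:dfp}
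If $F$ has bounded support, then bidding according to $b^*$ is an efficient Bayes-Nash equilibrium, and its expected payments are those of the truthful equilibrium of the VCG mechanism.
\end{theorem}

We write $\E[X;G]$ for $\E[X\ind_G]$. Unless stated otherwise, the constants in $O(\cdot)$ are absolute.


\section{Welfare in Arbitrary Markets}

We first determine a set of winning probabilities that an agent can secure at given prices, regardless of how the prices of different positions are correlated.

\begin{lemma}\label{lem:deviation}
Fix any strategies. Let $p,\omega\in\reals_+^k$ satisfy $\omega_1+\dots+\omega_j\le\Pr[P_j(M)\le p_j]$ for all $j$. Then for every value $x\ge0$,
\[
\frac1n\sum_{i\in N}u_i(x)\ \ge\ \sum_{j=1}^k\omega_j(\beta_jx-p_j).
\]
\end{lemma}
\begin{proof}
Let the deviating agent be the one missing from $M$, and suppose for the moment that it may skip positions. Fix $\eta>0$. Independently for each $j$, the agent bids $p_j+\eta$ with some probability $\kappa_j$ and otherwise skips position $j$. Assume that $\kappa_1,\dots,\kappa_{j-1}$ have been chosen so that it wins each position $r<j$ with probability $\omega_r$. With $\kappa_j=1$ it would win position $j$ with probability at least $\Pr[P_j(M)\le p_j]-\sum_{r<j}\omega_r\ge\omega_j$. Some choice of $\kappa_j$ therefore makes this probability exactly $\omega_j$.

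Now replace each skip by a bid of zero. This changes the outcome only if the agent wins a position for free, which is at least as good as anything that could have happened later. The claim follows as $\eta\to0$.
\end{proof}

The lemma yields guarantees for all qualities and distributions. In a \emph{Poisson market} the number of agents is Poisson with mean $\lambda>0$ and is not observed. As usual in this model~\citep{Myer}, agents have no identities and use a common, possibly mixed, strategy. The proof of the following result is in Appendix~\ref{app:general}.

\begin{proposition}\label{pro:general}
For all qualities $\beta$ and every continuous distribution $F$ with finite mean,
\begin{enumerate}
\item every Bayes-Nash equilibrium with $n>k$ agents satisfies $\SW\ge(1-k/n)\,\OPT$, and
\item in a Poisson market an equilibrium with the VCG payments exists, and every equilibrium is efficient.
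\end{enumerate}
\end{proposition}


\section{Uniqueness in Large Markets}

We now return to a fixed number of agents and prove our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Assume that $\delta=\min_j\delta_j>0$ and that $F$ is supported on $[0,\bar v]$, with a density between $\underline f>0$ and $\bar f$. Let $\gamma=\beta_1\bar f/(\delta\underline f)$. If
\[
n\ \ge\ C\,k^7\gamma^2\log(2k\gamma),
\]
then in every Bayes-Nash equilibrium of the expressive GFP auction, every agent almost surely bids according to $b^*$. In particular, every equilibrium is efficient and has the expected payments of the VCG mechanism.
\end{theorem}

The proof compares two quantities. The first measures misallocation. Given a threshold $t$, call an agent \emph{high} if its quantile exceeds $t$ and \emph{low} otherwise. A set $S$ makes a \emph{$(j,t)$-mistake} if $W_j(S)$ contains a low agent and misses a high agent of $S$. Let $\Lambda_0=0$ and
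\[
\Lambda_j=\int_0^1\Pr[N\text{ makes a $(j,t)$-mistake}]\,dt .
\]
The second measures how far a deviating agent falls short of the efficient winning probabilities when it bids quantiles of the actual prices. For $t\in(0,1)$ let
\[
p_j(t)=\inf\{p:\Pr[P_j(N)\le p]>Q_j(t)\}
\qquad\text{and}\qquad
s_j(t)=\bigl(B_j(t)-\Pr[P_j(M)\le p_j(t)]\bigr)^+ .
\]
We also need to express the winning bid in $M$ on the scale of quantiles. Let $\Psi_j(c)=\Pr[c_j(M)\le c]$ and $\sigma_j=B_j^{-1}(\Psi_j(c_j(M)))$. Since refined bids have no atoms, $\sigma_j$ has the same distribution as $U_j(M)$.

Theorem~\ref{thm:main} rests on three lemmata, proved in Sections~\ref{sec:shortfall} and~\ref{sec:margin} and in Appendix~\ref{app:efficient}. The first concerns only the order of bids and does not assume equilibrium.

\begin{lemma}\label{lem:shortfall}
Let $n\ge32k^2$. For any strategies and any position $j$, both
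\[
n\int_0^1 t\,s_j(t)\,dt
\qquad\text{and}\qquad
n\,\E\Bigl[\bigl((U_j(M)-\sigma_j)^+\bigr)^2\Bigr]
\]
are at most $O(k^3)\,(\Lambda_{j-1}+\Lambda_j)$.
\end{lemma}

The second says that where a shortfall occurs, either the profit margin is small or the winning bid is often far out of line with the quantiles.

\begin{lemma}\label{lem:margin}
There is an absolute constant $C'$ such that the following holds in every equilibrium whenever $0<\varepsilon\le1/2$ and $n\ge C'k\varepsilon^{-2}\log(k/\varepsilon)$. If $s_j(t)>0$, then
\[
p_j(t)\ge(1-\varepsilon)\,\beta_j\,v\bigl((1-\varepsilon)t\bigr)
\qquad\text{or}\qquad
\Pr[\sigma_j\le t<\varepsilon\,U_j(M)]\ge B_j(t)/8 .
\]
\end{lemma}

\begin{lemma}\label{lem:efficient}
Let $\beta$ and $F$ be as in Theorem~\ref{thm:main}. In every efficient equilibrium, every agent almost surely bids according to $b^*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
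Fix an equilibrium. Realized welfare equals $\sum_j\delta_j\int_0^1 h_j(t)\,dv(t)$, where $h_j(t)$ is the number of agents in $W_j(N)$ with quantile above $t$. The efficient allocation maximizes every $h_j(t)$, and a $(j,t)$-mistake means that $h_j(t)$ is at least one below its maximum. Since $v'\ge1/\bar f$,
\begin{equation}\label{eq:lower}
\OPT-\SW\ \ge\ \frac{\delta}{\bar f}\sum_{j=1}^k\Lambda_j .
\end{equation}

For an upper bound, note that $\Pr[P_j(M)\le p_j(t)]\ge Q_j(t)\ge B_{j-1}(t)$ by Lemma~\ref{lem:mono} and~\eqref{eq:order}. Hence $s_j\le w_j$, and Lemma~\ref{lem:deviation} applies with prices $p_j(t)$, probabilities $\omega_j=w_j(t)-s_j(t)$, and value $v(t)$. Integrate over $t$. Since $n\int w_jp_j\,dt=\int p_j\,dQ_j=\E[P_j(N)]$, the revenue cancels against that in~\eqref{eq:total}, and we are left with
\begin{equation}\label{eq:upper}
\OPT-\SW\ \le\ n\sum_{j=1}^k\int_0^1 s_j(t)\bigl(\beta_jv(t)-p_j(t)\bigr)\,dt .
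\end{equation}

We bound the integrand using Lemma~\ref{lem:margin}, together with $v(0)=0$ and $v'\le1/\underline f$. Under the first alternative it is at most $2\varepsilon(\beta_1/\underline f)\,t\,s_j(t)$. Under the second it is at most $(\beta_1/\underline f)\,tB_j(t)\le8(\beta_1/\underline f)\,t\Pr[\sigma_j\le t<\varepsilon U_j(M)]$, and
\[
\int_0^1 t\,\Pr[\sigma_j\le t<\varepsilon U_j(M)]\,dt
\le\frac{\varepsilon^2}{2}\,\E\bigl[U_j(M)^2;\,\sigma_j<U_j(M)/2\bigr]
\le2\varepsilon^2\,\E\Bigl[\bigl((U_j(M)-\sigma_j)^+\bigr)^2\Bigr].
\]
By Lemma~\ref{lem:shortfall}, there is thus an absolute constant $C''\ge1$ such that the right-hand side of~\eqref{eq:upper} is at most $C''\varepsilon k^3(\beta_1/\underline f)\sum_j\Lambda_j$.

Choose $\varepsilon=1/(2C''k^3\gamma)$. If $C$ is large enough, $n$ satisfies the requirements of Lemmata~\ref{lem:shortfall} and~\ref{lem:margin}. Comparison with~\eqref{eq:lower} gives $\sum_j\Lambda_j\le\frac12\sum_j\Lambda_j$. So all $\Lambda_j$ vanish and $\SW=\OPT$. Lemma~\ref{lem:efficient} completes the proof.
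\end{proof}

For the rest of this section we fix a position $j$. We write $\Lambda=\Lambda_{j-1}+\Lambda_j$, drop the index $j$ from $U_j$, $B_j$, $Q_j$, $p_j$, $s_j$, $\sigma_j$, and $\Psi_j$, and abbreviate $c_j(S)$ to $c(S)$. The refined bid of agent $\ell$ on position $j$ is denoted by $\hat b_\ell$.


\subsection{Winning Bids and Order Statistics}\label{sec:reveal}

Let $V(S)$ be the highest quantile in $R_j(S)$. Then $V(S)\ge U(S)$, with equality if the first $j-1$ positions went to the $j-1$ highest agents. We write $U$ and $V$ for $U(M)$ and $V(M)$. In an efficient allocation, the winning bid on position $j$ reveals the $j$th highest quantile. The goal of this subsection is a stable version of this fact.

\begin{lemma}\label{lem:reveal}
Let $n\ge32k^2$. There is a non-decreasing function $\theta$ from refined bids to $[0,1]$ such that $\Theta=\theta(c(M))$ satisfies
\[
n\,\E\bigl[\dist(\Theta,[U,V])^2\bigr]\le O(k^3)\,\Lambda .
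\]
\end{lemma}

By Lemma~\ref{lem:mono}, adding a low agent cannot turn a high loser into a winner, so it preserves a mistake. The agent missing from $M$ is low at threshold $x$ with probability $x$. For every $r$ we therefore have
\begin{equation}\label{eq:lift}
\int_0^1 x\,\Pr[M\text{ makes an $(r,x)$-mistake}]\,dx\ \le\ \Lambda_r .
\end{equation}

To define $\theta$, let $\mu_\ell(I,c)=\Pr[t_\ell\in I,\ \hat b_\ell>c]$ for an interval $I$ and a refined bid $c$. This is a deterministic function, bounded by the length of $I$. Put $\alpha=1/(8j)$, and let $\theta(c)$ be the largest maximizer on $[0,1]$ of
\[
x\ \mapsto\ \alpha nx-\sum_{\ell\in N}\mu_\ell([0,x],c).
\]
Increasing $c$ adds a non-decreasing function of $x$ to the objective, so $\theta$ is non-decreasing. By optimality,
\begin{align}
\sum_{\ell\in N}\mu_\ell\bigl((\theta(c),x],c\bigr)&\ge\alpha n\,(x-\theta(c))&&\text{for $x\ge\theta(c)$,}\label{eq:above}\\
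\sum_{\ell\in N}\mu_\ell\bigl((x,\theta(c)],c\bigr)&\le\alpha n\,(\theta(c)-x)&&\text{for $x\le\theta(c)$.}\label{eq:below}
\end{align}
Lemma~\ref{lem:reveal} follows from the next two lemmata, in which we continue to assume $n\ge32k^2$.

\begin{lemma}\label{lem:toolow}
$n\,\E[((U-\Theta)^+)^2]\le O(k^3)\,\Lambda$.
\end{lemma}
\begin{proof}
The idea is that a winning bid which is too low can be beaten by a low agent. For $\ell\notin S$ let
\[
\varphi_\ell(S)=\frac1{U(S)}\int_0^{U(S)}x\,\mu_\ell\bigl([0,x],c(S)\bigr)\,dx .
\]
Let $d=(U-\Theta)^+$, and let $L$ be the set of agents in $M$ with quantile below $U$. Suppose $d>0$. Only $j+1$ agents of $N$ are outside $L$, so~\eqref{eq:above} gives
\[
\sum_{\ell\in L}\mu_\ell\bigl((\Theta,U],c(M)\bigr)\ge(\alpha n-j-1)\,d\ge\alpha nd/2 .
\]
For $x\in(U-\alpha d/4,U)$ we thus have $\sum_{\ell\in L}\mu_\ell([0,x],c(M))\ge\alpha nd/4$ and $x\ge U/2$. Removing $\ell\in L$ from $M$ leaves $U$ unchanged and does not increase the winning bid. Hence
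\[
\frac{\alpha^2nd^2}{32}\ \le\ \sum_{\ell\in M}\varphi_\ell(M\setminus\{\ell\})\,\ind\bigl[t_\ell<U(M\setminus\{\ell\})\bigr].
\]
Given the quantiles and bids of $M\setminus\{\ell\}$, the indicator has expectation $U(M\setminus\{\ell\})$. The expectation of the right-hand side is therefore
\[
\int_0^1x\;\E\Bigl[\#\bigl\{\ell\in M:\ t_\ell\le x<U(M\setminus\{\ell\}),\ \hat b_\ell>c(M\setminus\{\ell\})\bigr\}\Bigr]\,dx .
\]
Each agent counted here is low at threshold $x$ and belongs to $W_j(M)$, although $M$ has at least $j$ high agents. So the count is at most $j$, and it is zero unless $M$ makes a $(j,x)$-mistake. By~\eqref{eq:lift}, $n\E[d^2]\le32j\alpha^{-2}\Lambda_j$.
\end{proof}

\begin{lemma}\label{lem:toohigh}
$n\,\E[((\Theta-V)^+)^2]\le O(k^3)\,\Lambda$.
\end{lemma}
\begin{proof}
For a set $S$ let $m(S)=\max_{\ell\in S}t_\ell$, $\hat b(S)=\max_{\ell\in S}\hat b_\ell$, and $d(S)=(\theta(\hat b(S))-m(S))^+$. We call the one or two agents that attain these maxima the \emph{leaders} of $S$. With $R=R_j(M)$ we have $(\Theta-V)^+=d(R)$. The set $R$ depends on the bids, so we compare it with a uniformly random set $S\subseteq N$ of the same size $n-j$. Let
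\[
K=\binom{n-1}{j-1}\,\E\bigl[d(S)^2(1-m(S))^{j-1}\bigr].
\]
We will show that
\begin{equation}\label{eq:twoclaims}
n\,\E[d(R)^2]\le(2j+e)\,nK+4j^2\Lambda
\qquad\text{and}\qquad
nK\le64e^2j^2\Lambda .
\end{equation}

For the first inequality we consider three events that together cover all outcomes.

\emph{(a) $n(1-V)\ge2j$.} Let $H$ be the set of agents in $M$ with quantile above $V$, so that $|H|\le j-1$ and $R\subseteq M\setminus H$. A random subset $S$ of $M\setminus H$ of size $n-j$ misses a given agent of $R$ with probability at most $j/(n-j)\le1/4$. With probability at least $1/2$ it contains the leaders of $R$, and then $m(S)=V$ and $d(S)\ge d(R)$. For fixed disjoint sets $H$ and $S$, all quantiles in $H$ exceed $m(S)$ with conditional probability $(1-m(S))^{|H|}$. Summing over the possible sets $H$, this event contributes to $\E[d(R)^2]$ at most
\[
2\sum_{h=0}^{j-1}\binom{n-1}{h}\,\E\bigl[d(S)^2(1-m(S))^h;\ n(1-m(S))\ge2j\bigr]\ \le\ 2jK .
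\]
Here we used that $\binom{n-1}{h}(1-m)^h$ is non-decreasing in $h\le j-1$ when $n(1-m)\ge2j$.

\emph{(b) All agents in $W_{j-1}(M)$ have quantile at least $V-(1-V)/j$.} Summing over the possible sets $R$, this event contributes at most $(1+1/j)^{j-1}K\le eK$.

\emph{(c) Neither (a) nor (b) holds.} Then $M$ makes a $(j-1,x)$-mistake for all $x\in(V-(1-V)/j,V)$, and all these $x$ are at least $1/2$. Therefore
\[
n\,d(R)^2\le n(1-V)^2\le2j(1-V)\le4j^2\int_0^1x\,\ind[M\text{ makes a $(j-1,x)$-mistake}]\,dx .
\]
By~\eqref{eq:lift}, the expectation of the right-hand side is at most $4j^2\Lambda$. This proves the first inequality in~\eqref{eq:twoclaims}.

For the second inequality we show that when $d(S)>0$, the set $S$ is likely to outbid an agent with a higher quantile. For $\ell\notin S'$ define
\[
\psi_\ell(S')=\E_\ell\Bigl[\min\Bigl\{t_\ell-m(S'),\frac{1-t_\ell}{j}\Bigr\}(1-t_\ell)^{j-1};\ t_\ell>m(S'),\ \hat b_\ell<\hat b(S')\Bigr],
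\]
where the expectation is over a fresh draw of $(t_\ell,\hat b_\ell)$ only.

Suppose that $d=d(S)>0$ and write $m=m(S)$. By~\eqref{eq:below}, at least $n/2$ agents $\ell$ satisfy $\mu_\ell((m,m+d],\hat b(S))\le d/(4j)$. At least $n/2-j-2\ge n/4$ of them belong to $S$ and are not leaders. Fix such an agent. With probability at least $d/(4j)$, a fresh draw has $\hat b_\ell<\hat b(S)$ and
\[
m+\frac{d}{4j}<t_\ell<m+\frac{3d}{4j}.
\]
Since $d\le1-m$, every such $t_\ell$ satisfies $(1-t_\ell)/j\ge d/(4j)$ and $(1-t_\ell)^{j-1}\ge(1-m)^{j-1}/e$. It follows that
\[
\frac n4\cdot\frac{d^2(1-m)^{j-1}}{16ej^2}\ \le\ \sum_{\ell\in S}\psi_\ell(S\setminus\{\ell\})\,\ind\bigl[t_\ell<m(S\setminus\{\ell\})\bigr].
\]
Now partition $N$ uniformly at random into a set $H$ of size $j-1$, two agents $\ell$ and $\ell'$, and a set $S'$ of size $n-j-1$. Taking expectations in the last inequality gives
\begin{equation}\label{eq:K}
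K\le64ej^2\binom{n-1}{j-1}\,\E[\psi_\ell(S')\,m(S')].
\end{equation}

Let $G$ be the event that $t_{\ell'}<m(S')<t_\ell$, that $\hat b_\ell<\hat b(S')$, and that all quantiles in $H$ exceed $t_\ell+(1-t_\ell)/j$. Suppose $G$ occurs. If $W_{j-1}(N)=H$, then $\ell$ loses position $j$, and $N$ makes a $(j,x)$-mistake for all $x\in(m(S'),t_\ell)$. Otherwise $N$ makes a $(j-1,x)$-mistake for all $x\in(t_\ell,t_\ell+(1-t_\ell)/j)$. Let $X$ be the measure of the set of thresholds at which $N$ makes a mistake of either kind, so that $\E[X]\le\Lambda$. Using $(1-1/j)^{j-1}\ge1/e$ we obtain
\[
\E[X;G]\ \ge\ \E[\psi_\ell(S')\,m(S')]/e .
\]
On the other hand, $G$ requires $H$ to consist of the $j-1$ highest agents and $\ell$ to be the next highest. Given all quantiles and bids, the random partition has this property with probability $1/\bigl(n\binom{n-1}{j-1}\bigr)$. Hence $n\binom{n-1}{j-1}\E[X;G]\le\Lambda$. Together with~\eqref{eq:K} this proves the second inequality in~\eqref{eq:twoclaims}.
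\end{proof}


\subsection{Proof of Lemma~\ref{lem:shortfall}}\label{sec:shortfall}

Let $\Phi(c)=\Pr[c(N)\le c]$, and for a set $S$ define
\[
T(S)=\max\bigl\{Q^{-1}(\Phi(c(S))),\ B^{-1}(\Psi(c(S)))\bigr\}.
\]
Write $T=T(M)$ and $r(t)=B(t)-\Pr[T\le t]$. Since $T\ge\sigma$ we have $r\ge0$. If $\Phi(c)\le Q(t)$, then the amount bid in $c$ is at most $p(t)$, and so $r\ge s$. It thus suffices to bound
\[
I=n\int_0^1t\,r(t)\,dt
\]
in place of the first quantity in the lemma. The sets $\{c:\Phi(c)\le Q(t)\}$ and $\{c:\Psi(c)\le B(t)\}$ are nested. If $r(t)>0$, the first must be the smaller one, and therefore
\begin{equation}\label{eq:balance}
\Pr[T(N)\le t]=Q(t)=\Pr[U(N)\le t].
\end{equation}
This identity causes the first-order terms in the shortfall to cancel.

\begin{lemma}\label{lem:cancel}
$I\le4j\Lambda+n\,\E[\dist(T,[U,V])^2]$.
\end{lemma}
\begin{proof}
Write $T_i$, $U_i$, and $V_i$ for the values of $T(\cdot)$, $U(\cdot)$, and $V(\cdot)$ at $N\setminus\{i\}$, and let $W=W_j(N)$. Fix a threshold $t$ with $r(t)>0$. By~\eqref{eq:balance}, the events $G_1=\{U(N)\le t<T(N)\}$ and $G_2=\{T(N)\le t<U(N)\}$ have the same probability. Agent $i$ is low with probability $t$, independently of $T_i$ and $U_i$, so
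\[
nt\,r(t)=\E\bigl[\#\{i\text{ low}:U_i\le t<T_i\}\bigr]-\E\bigl[\#\{i\text{ low}:T_i\le t<U_i\}\bigr].
\]
Recall that $T_i\le T(N)$ by Lemma~\ref{lem:mono}. The first set is empty unless $G_1$ occurs, and at most $n-j$ of its members lie outside $W$. If $G_2$ occurs, the second set contains all low agents. Their number is $(n-j)-(h-j)$, where $h\ge j$ is the number of high agents. At least $h-j$ high agents $i$ lie outside $W$, and on $G_2$ each of them satisfies $T_i\le t<t_i$. The terms $(n-j)\Pr[G_1]$ and $(n-j)\Pr[G_2]$ cancel, which leaves
\[
nt\,r(t)\le\sum_{i\in N}\Pr[i\in W,\ t_i\le t<T_i]+\sum_{i\in N}\Pr[i\notin W,\ T_i\le t<t_i].
\]
This also holds when $r(t)=0$, and integration yields
\begin{equation}\label{eq:I}
I\le\sum_{i\in N}\E[(T_i-t_i)^+;\,i\in W]+\sum_{i\in N}\E[(t_i-T_i)^+;\,i\notin W].
\end{equation}

Next we replace $T_i$ by $V_i$ in the first sum and by $U_i$ in the second. For every measurable $g:[0,1]\to[0,1]$ and all $y,z\in[0,1]$,
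\[
\int_0^1(z-x)^+g(x)\,dx\ \le\ 2\int_0^1(y-x)^+g(x)\,dx+\bigl((z-y)^+\bigr)^2 .
\]
Indeed, let $A$ be the integral on the right, $a=\int_0^yg$, and $d=(z-y)^+$. The left-hand side is at most $A+ad+d^2/2\le A+a^2/2+d^2$, and $a^2/2\le A$ because $g\le1$. We apply this inequality and its mirror image conditionally on the quantiles and bids of $N\setminus\{i\}$, with $g(x)$ the probability that $i\in W$, or that $i\notin W$, given $t_i=x$. Then~\eqref{eq:I} becomes
\[
I\le2\sum_{i\in N}\E[(V_i-t_i)^+;\,i\in W]+2\sum_{i\in N}\E[(t_i-U_i)^+;\,i\notin W]+n\,\E[\dist(T,[U,V])^2].
\]

It remains to see that each sum is at most $j\Lambda$. Suppose that $i\in W$ and $t_i\le t<V_i$. If at least $j$ agents are high at threshold $t$, then $N$ makes a $(j,t)$-mistake. Otherwise it makes a $(j-1,t)$-mistake, because the high agent with quantile $V_i$ lies in $R_j(N\setminus\{i\})\subseteq R_j(N)$. Suppose instead that $i\notin W$ and $U_i\le t<t_i$. Then $i$ is one of at most $j$ high agents, and $N$ makes a $(j,t)$-mistake. In both cases at most $j$ agents $i$ qualify for any given $t$, and the bound follows by integrating over $t$.
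\end{proof}

To pass from $\Theta$ to $T$ we use the quadratic Wasserstein distance $D(X,Y)$, the minimum of $\|X'-Y'\|_2$ over all couplings $(X',Y')$ of the distributions of $X$ and $Y$. It satisfies the triangle inequality, and on the real line the minimum is attained by the monotone coupling~\citep[Chapters~2 and~7]{Vill}.

\begin{lemma}\label{lem:transport}
If $Y$ takes values in $[0,1]$ and has distribution function $B-q$ with $q\ge0$, then $n\,D(Y,U)^2\le2j\int_0^1t\,q(t)\,dt$.
\end{lemma}
\begin{proof}
Under the monotone coupling $Y\ge U$, and $\E[(Y-U)^2]=2\int_0^1\E[t-U;\,U\le t<Y]\,dt$. The event $\{U\le t<Y\}$ has probability $q(t)$, and up to a null set it is of the form $\{a<U\le t\}$. The integrand is therefore at most $q(t)\,\E[t-U\mid U\le t]$. If exactly $h\le j-1$ agents of $M$ have quantile above $t$, then $U$ is the $(j-h)$th highest of $n-1-h$ uniform points in $[0,t]$, and $t-U$ has mean $t(j-h)/(n-h)\le tj/n$.
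\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shortfall}]
Let $Z$ be the point of $[U,V]$ closest to $\Theta$. By Lemma~\ref{lem:reveal}, $n\|\Theta-Z\|_2^2\le O(k^3)\Lambda$. If $U\le t<Z$, then $U\le t<V$ and $M$ makes a $(j-1,t)$-mistake. Lemma~\ref{lem:transport} and~\eqref{eq:lift} thus give $nD(Z,U)^2\le2j\Lambda$.

Let $Y$ be either $\sigma$ or $T$. Both $Y$ and $\Theta$ are non-decreasing functions of $c(M)$, so $\|Y-\Theta\|_2=D(Y,\Theta)$. Hence
\[
\|Y-Z\|_2\le D(Y,\Theta)+\|\Theta-Z\|_2\le D(Y,U)+D(U,Z)+2\|\Theta-Z\|_2 ,
\]
and consequently
\[
n\,\E[\dist(Y,[U,V])^2]\le2nD(Y,U)^2+O(k^3)\Lambda .
\]
For $Y=\sigma$ we have $D(Y,U)=0$, which proves the second bound of the lemma. For $Y=T$, Lemma~\ref{lem:transport} gives $2nD(T,U)^2\le4jI/n\le I/2$. Lemma~\ref{lem:cancel} then shows that $I\le I/2+O(k^3)\Lambda$, which proves the first.
\end{proof}


\subsection{Proof of Lemma~\ref{lem:margin}}\label{sec:margin}

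Let $p=p(t)$ and $a=(1-\varepsilon)t$, and assume that $s(t)>0$ and $p<(1-\varepsilon)\beta_jv(a)$. Let $E$ be the event that $P_j(N)\le p$, so that $\Pr[E]\ge Q(t)$. Let $X$ be the number of agents with quantile above $a$.

We first show that $X$ is small on $E$. Condition on the quantile and the bid vector of an agent~$i$ with $t_i>a$. If $b_{ij}\le p$, the agent could raise this one bid to $p+\eta$. It would then win position~$j$ on the event $E_i=E\cap\{i\in R_j(N)\}$. Outside $E_i$ its outcome would change only with a probability that vanishes as $\eta\to0$. On $E_i$, its equilibrium utility is at most $\beta_jv(t_i)$ if it wins a position, and zero otherwise. The equilibrium condition therefore implies
\[
\bigl(\beta_jv(t_i)-p\bigr)\Pr[E_i\mid t_i,b_i]\ \le\ \beta_jv(t_i)\Pr[E_i,\ i\in W_k(N)\mid t_i,b_i].
\]
If $b_{ij}>p$, both sides are zero. Divide by $\beta_jv(t_i)$, integrate over $t_i>a$, and sum over $i$. As $j-1$ agents lie outside $R_j(N)$ and $k-j+1$ agents inside it win a position, we obtain
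\[
\E[X\mid E]\le j-1+(k-j+1)/\varepsilon\le k/\varepsilon .
\]
With $h=\lceil2k/\varepsilon\rceil$, Markov's inequality gives $\Pr[E,\ X\le h]\ge Q(t)/2$.

Next we show that much of this probability comes from outcomes in which $U(N)$ is large. Let $a'=\min\{1,t/\varepsilon\}$ and $\rho=a/a'\ge\varepsilon/2$. If $U(N)\le a'$, then given the set of agents above $a'$, at least $n-k$ quantiles are independent and uniform on $[0,a']$. For $X\le h$, all but at most $h$ of them must be below $a$. Moreover $Q(a')\le(a'/t)^nQ(t)$, as one sees term by term from $Q(t)=\sum_{\ell<j}\binom n\ell(1-t)^\ell t^{n-\ell}$. Thus
\[
\Pr[U(N)\le a',\ X\le h]\ \le\ Q(a')\,n^h\rho^{\,n-k-h}\ \le\ Q(t)\,n^h(1-\varepsilon)^n(2/\varepsilon)^{k+h}.
\]
If $C'$ is large enough, the right-hand side is at most $Q(t)/4$, and also $h\le n/2$. The event $G=E\cap\{X\le h,\ U(N)>a'\}$ then has probability at least $Q(t)/4\ge tB(t)/4$. In particular $a'<1$, so $a'=t/\varepsilon$.

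Finally we pass from $N$ to $M$. On $G$, at least $n/2$ agents have quantile at most $t$. Removing any one of them leaves $U(N)$ unchanged and keeps the price of position $j$ at most $p$. Counting these agents gives
\[
\frac n2\Pr[G]\ \le\ nt\,\Pr[P_j(M)\le p,\ U(M)>t/\varepsilon],
\]
so the probability on the right is at least $B(t)/8$. Since $s(t)>0$ we have $\Pr[P_j(M)\le p]<B(t)$, and hence $P_j(M)\le p$ implies $\sigma\le t$. This is the second alternative of the lemma.\qed


\section{Conclusion and Future Work}

We asked whether the additional bids that make the GFP auction robust also create bad equilibria under incomplete information. They do not in Poisson markets, and they do not in large markets with distinct qualities and densities bounded above and below. In every market with $n>k$ agents, they can cost at most a $k/n$ fraction of the welfare.

The statement one would most like to have is uniqueness for all $n>k$, all qualities, and all continuous distributions. We have neither a proof nor a counterexample. We did not optimize the bound on $n$, but the argument has limits beyond its constants. It pays for the shortfall with the welfare lost through mistakes, and this loss can be arbitrarily small when two positions are nearly equal or when the distribution is close to having an atom. Covering these cases seems to require a further idea.


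\appendix

\section{Proof of Proposition~\ref{pro:general}}\label{app:general}

\paragraph{Proof of Part 1}

Let $q_j(t)$ be the $B_j(t)$-quantile of $P_j(M)$. Lemma~\ref{lem:deviation} applies with prices $q_j(t)$ and probabilities $w_j(t)$. Integrating over $t$ and using~\eqref{eq:total} and~\eqref{eq:order},
\[
\SW-\REV\ \ge\ \OPT-\sum_{j=1}^k\int_0^1q_j\,dQ_j\ \ge\ \OPT-\frac n{n-k}\sum_{j=1}^k\E[P_j(M)].
\]
By Lemma~\ref{lem:mono} the last sum is at most $\REV$. Hence $\OPT\le\SW+\frac k{n-k}\REV\le\frac n{n-k}\SW$.

\paragraph{Proof of Part 2}

Let $P_j$ be the price of position $j$, with $P_j=0$ if the position is not sold. In a Poisson market, the opponents of an agent have the same distribution as the whole population. The proof of Lemma~\ref{lem:deviation} therefore applies with $P_j$ in place of $P_j(M)$, and bounds the common utility function $u$ from below. The probability of rank $j$ is now
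\[
w_j(t)=e^{-\lambda(1-t)}\frac{(\lambda(1-t))^{j-1}}{(j-1)!},
\]
and $B_j=\sum_{r\le j}w_r$ satisfies $B_j'=\lambda w_j$. Let $q_j(t)$ be the $B_j(t)$-quantile of $P_j$. In any equilibrium,
\[
\SW-\REV=\lambda\int_0^1u(v(t))\,dt\ \ge\ \OPT-\sum_{j=1}^k\int_0^1q_j\,dB_j\ \ge\ \OPT-\REV ,
\]
so the equilibrium is efficient.

For existence we show that the bids $b^*$ of \citet{DFP} remain an equilibrium, where missing opponents are given quantile $-1$ and value $0$. The same argument works for a fixed number of agents. Each $b^*_j$ is continuous and strictly increasing. Against opponents who use $b^*$, it thus suffices to consider bids $(b^*_1(z_1),\dots,b^*_k(z_k))$ with $z\in[0,1]^k$. These bids win position $j$ if $y_r>z_r$ for all $r<j$ and $y_j<z_j$. Given this event and $y_1,\dots,y_{j-1}$, the remaining quantiles form a Poisson process of rate $\lambda$ on $[0,\min\{z_j,y_{j-1}\}]$, or are $n-j$ uniform points in this interval if $n$ is fixed. The conditional expectation of $\pi_j$ is therefore $b^*_j(\min\{z_j,y_{j-1}\})\le b^*_j(z_j)$.

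Let $J$ be the position won, with $J=k+1$ and all corresponding terms equal to zero if there is none. For an agent with quantile $t$ it follows that
\begin{equation}\label{eq:exist}
\E\bigl[\beta_Jv(t)-b^*_J(z_J)\bigr]\ \le\ \E\bigl[\beta_Jv(t)-\pi_J\bigr]\ \le\ \E\Bigl[\max_{j\le k+1}\bigl(\beta_jv(t)-\pi_j\bigr)\Bigr].
\end{equation}
Both inequalities are tight for $z=(t,\dots,t)$. So $b^*$ is an equilibrium, and its expected payments are the VCG payments.


\section{Proof of Lemma~\ref{lem:efficient}}\label{app:efficient}

As qualities are distinct, efficiency means that position $j$ almost surely goes to the agent with the $j$th highest quantile. Consider agents $i\ne\ell$ with $t_i>t_\ell$. With positive conditional probability, exactly $j-1$ other agents have quantile above $t_i$, and then $i$ must beat $\ell$ on position $j$. So almost surely $t_i>t_\ell$ implies $b_{ij}\ge b_{\ell j}$. Between any two quantiles of one agent lies a positive measure of quantiles of every other agent. It follows that there is a non-decreasing function $g_j:(0,1)\to\reals_+$ with $b_{ij}=g_j(t_i)$ almost surely for all $i$. This function is strictly increasing, since otherwise ties would be broken the wrong way with positive probability.

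We show by induction from $j=k$ down to $j=1$ that $h_j=g_j-b^*_j$ vanishes almost everywhere. Let $t$ and $z$ lie in a compact subinterval of $(0,1)$. The constants in $O(\cdot)$ may now depend on this interval, the instance, and the equilibrium. Consider an agent with quantile $t$ who imitates quantile $z$ on position $j$ and quantile $t$ on all other positions. It wins the same position whether all bids are computed from $g$ or from $b^*$. Its chances of winning positions $r<j$ do not depend on $z$, and it wins position $j$ with probability
\[
\Pr[y_{j-1}>t,\ y_j<z]=\binom{n-1}{j-1}(1-t)^{j-1}z^{n-j}+O\bigl((z-t)^2\bigr).
\]

When bids are computed from $b^*$, this deviation loses only $O((z-t)^2)$. Indeed, slack arises in~\eqref{eq:exist} only when some opponent has a quantile between $t$ and $z$. This has probability $O(|z-t|)$, and the slack is then $O(|z-t|)$ because $v$ and $b^*$ are Lipschitz. When bids are computed from $g$, the deviation is unprofitable for almost every $t$. Since $h_r(t)=0$ for $r>j$ and almost every $t$, subtracting the two comparisons gives
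\[
t^{n-j}h_j(t)\ \le\ z^{n-j}h_j(z)+O\bigl((z-t)^2\bigr)
\]
for all $t$ in a set of full measure and all $z$. Exchanging $t$ and $z$ and summing over ever finer partitions shows that $t^{n-j}h_j(t)$ is constant on this set. As $h_j$ is bounded near zero and $n>j$, the constant is zero.

\end{document}
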